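# Revivals and Fractalisation in the Two-Dimensional Cubic Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the cubic nonlinear Schrödinger equation on the square torus with an arbitrary bounded initial datum of bounded variation. We prove that, after a phase rotation, the solution differs from the linear one by a bounded remainder, which is continuous at every irrational time. At rational times the solution is a finite combination of translates of the datum plus a correction, and the correction is continuous away from those closed geodesics across which the datum jumps. If there are none, as for a disc, the remainder is continuous in space and time. Otherwise the one-dimensional picture can fail: the jump evolves by a Schrödinger equation along the geodesic, whose potential is the mean intensity on the perpendicular geodesics. For piecewise smooth data we also obtain profiles of fractal dimension 5/2 at almost every time.

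## 1. Introduction

The cubic nonlinear Schrödinger equation
$$iu_t+\Delta u=\mu|u|^2u,\qquad \mu=\pm1,\tag{1}$$
in two space variables is the standard model of a light beam in a Kerr medium, with $t$ the distance along the beam. A beam that has crossed a doubly periodic grating satisfies periodic boundary conditions. Its initial datum, the indicator function of the apertures, is discontinuous.

For the linear equation on a circle, such data produce the *Talbot effect* [3, 19]. At rational times the solution is a finite combination of translates of the datum, which is called a *revival*. At irrational times it is continuous, as Oskolkov [17] proved for all data of bounded variation. Rodnianski [18] showed that its graph has dimension $3/2$ at almost every time, the first case of Berry's prediction [2] of $d+1/2$ in $d$ variables. Olver [15] found the same dichotomy for other dispersion relations. Olver, Sheils and Smith [16] established revivals under pseudoperiodic boundary conditions and, in view of the computations in [6], anticipated nonlinear counterparts.

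In one dimension, Erdoğan and Tzirakis [11] proved that the cubic flow differs from the linear flow, after a phase rotation, by a continuous function. See [12] for quasi-periodic conditions and [7] for the Benjamin–Ono equation. In higher dimensions, Erdoğan, Huynh and McConnell [10] treated the linear equation on tori and spheres, and the cubic equation for zonal data on spheres. We know of no earlier revival theorem for a nonlinear equation on a torus of dimension greater than one.

The proof in [11] shows that the nonlinear part of the solution is smoother than the datum. On $\mathbb T^2$ every rectangle of frequencies is resonant [4, 8], and we shall see that the nonlinear part can have jumps of its own. Our goal is to determine what replaces the one-dimensional theorem, for all bounded data of bounded variation and at all times. Among equations with an odd power nonlinearity in $d\ge2$ variables, (1) is the only one for which the Sobolev regularity of such data is subcritical.

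The proof has three parts. A counting estimate shows that only frequencies on lattice lines of small height can create discontinuities. Along each such line, the solution is approximated by a one-dimensional flow with an averaged potential. Finally, the contributions of different directions are summed, using the fact that transverse geodesics see essentially disjoint parts of the measure $Du_0$. The averaging of a potential along rational directions comes from the work of Macià [14] and Anantharaman and Macià [1] on linear semiclassical measures. The lattice counts are of the kind used by Bourgain [5].

## 2. The Cubic Schrödinger Equation

Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, with normalised measure, and let $P_N$ denote dyadic Littlewood–Paley projections. Throughout, $u_0$ is bounded and its gradient $Du_0$ is a finite measure. Then $\|u_0(\cdot+h)-u_0\|_2^2\lesssim|h|$, so
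$$\sum_{|n|>N}|\widehat{u_0}(n)|^2\lesssim N^{-1}.\tag{2}$$

Bourgain [4] proved the estimate $\|e^{it\Delta}P_Nf\|_{L^4(\mathbb T^3)}\lesssim N^\varepsilon\|f\|_2$, and that (1) is locally well posed in $H^s$ for all $s>0$, with persistence of regularity and conservation of mass. Let $u$ be his solution on any compact interval of existence $[0,T]$. By (2), it satisfies
$$u\in C([0,T];H^s)\quad(s<\tfrac12),\qquad \|P_Nu\|_{L^4([0,T]\times\mathbb T^2)}\lesssim N^{-1/2+\varepsilon}.\tag{3}$$
When $\mu=1$, every $T$ is admissible, by Herr and Kwak [13]. Implicit constants may depend on $u$, $T$ and the arbitrarily small $\varepsilon>0$. Functions are identified almost everywhere, and continuity at a point means that the essential oscillation there vanishes.

A *direction* is a primitive vector $\nu\in\mathbb Z^2$, taken up to sign, and $\nu^\perp=(-\nu_2,\nu_1)$. The closed geodesics perpendicular to $\nu$ are the curves $\Gamma=\{x_0+\theta\nu^\perp:0\le\theta<2\pi\}$. We call $\Gamma$ a *jump geodesic* if $|Du_0|(\Gamma)>0$. The indicator of a disc has none, nor has that of a polygon whose sides have irrational slopes.

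### 2.1 Revival at rational times

A time is *rational* if $t=2\pi p/q$. At such times,
$$e^{it\Delta}f=\sum_{j\in(\mathbb Z/q)^2}c_j\,f\Big(\cdot-\frac{2\pi j}{q}\Big),\qquad c_j=\frac1{q^2}\sum_{n\in(\mathbb Z/q)^2}e^{2\pi i(n\cdot j-p|n|^2)/q}.\tag{4}$$
Put $m=\|u_0\|_2^2$, and define $w$, $r$ and $\rho$ by
$$w(t)=e^{2i\mu mt}e^{-it\Delta}u(t)=u_0+r(t),\qquad \rho(t)=e^{it\Delta}r(t).$$
Thus $u(t)=e^{-2i\mu mt}\big(e^{it\Delta}u_0+\rho(t)\big)$.

**Theorem 2.1.** *For every bounded $u_0$ of bounded variation, $\sup_{0\le t\le T}\|\rho(t)\|_\infty<\infty$, and the following hold.*

*(a) At a rational time $t=2\pi p/q$,*
$$u(t,x)=e^{-2i\mu mt}\sum_jc_j\,\big(u_0+r(t)\big)\Big(x-\frac{2\pi j}q\Big),$$
*where $r(t)$ is bounded, and is continuous at every point not lying on a jump geodesic.*

*(b) At every irrational time, $\rho(t)$ is continuous. It is Hölder continuous if $t/2\pi$ is not a Liouville number.*

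*(c) If $u_0$ has no jump geodesic, then $\rho$ is continuous on $[0,T]\times\mathbb T^2$.*

To describe what happens on a jump geodesic, introduce the averaged intensity
$$V_\nu(t,x)=\frac1{2\pi}\int_0^{2\pi}|u(t,x+s\nu)|^2\,ds-m.$$
The *jump* of $f$ across $\Gamma$ is the weak limit in $L^2(\Gamma)$ of $f(\cdot+s\nu)-f(\cdot-s\nu)$ as $s\downarrow0$, outside a null set of $s$.

**Theorem 2.2.** *Let $\Gamma$ be a closed geodesic perpendicular to $\nu$, with arclength $y$. For every $t$, the function $w(t)$ has a jump $J(t)$ across $\Gamma$, and $\phi(t)=e^{it\partial_y^2}J(t)$ solves*
$$i\phi_t+\phi_{yy}=2\mu V_\nu\,\phi\quad\text{on }\Gamma.\tag{5}$$
*If $\Gamma$ is a jump geodesic and $V_\nu\not\equiv0$, then $\rho(t)$ is discontinuous at some rational time.*

When $u_0$ depends only on $\nu\cdot x$, we have $V_\nu\equiv0$, in agreement with [11].

Call $u_0$ *piecewise smooth* if it is a finite sum of smooth functions multiplied by indicators of domains, each bounded by finitely many smooth compact arcs.

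**Theorem 2.3.** *Let $u_0$ be piecewise smooth and discontinuous. For almost every $t\in[0,T]$, $u(t)$ is Hölder continuous, and the graph of $\operatorname{Re}(e^{i\theta}u(t))$ has upper box dimension $5/2$ for all $\theta\in[0,\pi)$ with at most one exception.*

### 2.2 Solution representation — Fourier series

Set $v=e^{2i\mu mt}u$, so that $iw_t=\mu e^{-it\Delta}(|v|^2-2m)v$. Interpolating (3) with Bernstein's bound $\|P_Nv\|_\infty\lesssim N^{1/2+\varepsilon}$ gives $\|P_{\le N}v\|_{L^8_{t,x}}\lesssim N^\varepsilon$. Placing the highest frequency of a product in $L^4$ and the others in $L^8$, we find
$$\|P_M|v|^2\|_{L^{8/3}_{t,x}}+\|P_M(|v|^2v)\|_{L^2_{t,x}}\lesssim M^{-1/2+\varepsilon}.\tag{6}$$
In particular $w_t\in L^1([0,T];H^s)$ for $s<1/2$.

For a scalar function write $[f]=|f(0)|+\int_0^T|f'|\,dt$. Let $a_n(t)=\widehat w(t,n)$ and $A_n=[a_n]$. By Minkowski's inequality,
$$\|A\|_{h^s}^2:=\sum_n\langle n\rangle^{2s}A_n^2<\infty\qquad(s<\tfrac12).\tag{7}$$
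Integration by parts gives, for $h\in\mathbb Z$,
$$\Big|\int_0^te^{2iht'}f_1\overline{f_2}f_3\,dt'\Big|\lesssim\frac{[f_1][f_2][f_3]}{\langle h\rangle}.\tag{8}$$

A *triple* is a point $(n_1,n_2,n_3)\in(\mathbb Z^2)^3$ for which $k=n_1-n_2$ and $l=n_3-n_2$ are nonzero. It is *resonant* if $k\cdot l=0$. Its *output* $n=n_1-n_2+n_3$ satisfies
$$|n|^2=|n_1|^2-|n_2|^2+|n_3|^2+2k\cdot l.\tag{9}$$
The terms with $k=0$ or $l=0$ almost cancel against $2mv$, leaving
$$r(t)=-i\mu\sum_{\rm triples}e^{in\cdot x}\int_0^te^{2it'k\cdot l}a_{n_1}\overline{a_{n_2}}a_{n_3}\,dt'+i\mu\sum_ne^{in\cdot x}\int_0^t|a_n|^2a_n\,dt'.\tag{10}$$
By (7), $A\in\ell^{3/2}$, so each Fourier coefficient in (10) is an absolutely convergent sum. The last series converges absolutely, and its tail over $|n|>N$ is $O(N^{-1})$.

### 2.3 Solution representation — averaged flows

For a direction $\nu$ and $b\in\mathbb Z$, consider the *line* $L=L_{\nu,b}=\{n:n\cdot\nu^\perp=b\}$, and put $\xi(n)=n\cdot\nu/|\nu|$. Let $\Pi_L=\Pi_{\nu,b}$ be the Fourier projection onto $L$, and $\Pi_L^R$ the projection onto $L\cap\{|\xi|>R\}$. We call $\Pi_Lf$ a *slice* of $f$. Its value at $x$ is the $b$-th Fourier coefficient of $\theta\mapsto f(x+\theta\nu^\perp)$.

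The spectrum of $V_\nu$ lies in $\mathbb Z\nu^\perp\setminus\{0\}$. Hence $\widetilde V_\nu(t)=e^{-it\Delta}V_\nu e^{it\Delta}$ preserves $n\cdot\nu$, and acts in the variable $b$ by
$$(\mathbf V_\nu c)_b=\sum_{d\ne0}\widehat{V_\nu}(t,d\nu^\perp)\,e^{it(2db-d^2|\nu|^2)}\,c_{b-d|\nu|^2}.$$
The diagonal unitary $e^{itb^2/|\nu|^2}$ conjugates this operator to multiplication by the real function $V_\nu(t,\theta\nu^\perp)$. Fix $\sigma=1/400$, and let $\ell^2_\pm$ have the norm $\|c\|_\pm=\|\langle b\rangle^{\pm\sigma}c_b\|_{\ell^2}$.

**Lemma 2.4.** *The norms of $\mathbf V_\nu(t)$ on $\ell^2$ and on $\ell^2_\pm$ are integrable over $[0,T]$, uniformly in $\nu$.*

*Proof.* The function $P_MV_\nu$ vanishes unless $|\nu|\lesssim M$. It is a trigonometric polynomial of degree $O(M)$ in the single variable $\nu^\perp\cdot x$, and for $M>1$ it is an average of translates of $P_M|v|^2$. By Bernstein's inequality and (6),
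$$\|P_MV_\nu\|_{L^1_tL^\infty_x}\lesssim M^{3/8-1/2+\varepsilon}.$$
Multiplication by $P_MV_\nu$ moves $b$ by $O(M^2)$. Cut $\mathbb Z$ into intervals of that length. Only neighbouring intervals are coupled, and on them the weights differ by a factor $O(M^{2\sigma})$. The resulting series $\sum_MM^{2\sigma-1/8+\varepsilon}$ converges. ∎

Let $S(t)$ solve $iS'=2\mu\mathbf V_\nu S$ with $S(0)=I$. It is unitary. By Gronwall's inequality, it and its adjoint are bounded on $\ell^2_\pm$, uniformly in $\nu$ and $t$. The solution $z_\nu$ of $iz'=2\mu\widetilde V_\nu z$, $z(0)=u_0$, is given by
$$\Pi_{\nu,b}z_\nu(t)=\sum_{b'\equiv b\ (\mathrm{mod}\ |\nu|^2)}S_{bb'}(t)\,e^{i(b-b')\nu^\perp\cdot x/|\nu|^2}\,\Pi_{\nu,b'}u_0.\tag{11}$$

## 3. Analytic characterization of revivals

We shall show that (10), suitably grouped, converges in the norm
$$\|f\|_{\mathcal X}=\sup_{\tau\in\mathbb R}\|e^{i\tau\Delta}f\|_\infty.$$
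This norm is at most $\sum_n|\widehat f(n)|$, but absolute values alone lead to logarithmic divergences.

### 3.1 Counting resonances

The *height* of $k\ne0$ is $\operatorname{ht}k=|k|/\gcd(k_1,k_2)$. A square of side $M\ge1$ contains $O(\min\{M^2,D^2(1+M/D)\})=O(DM)$ points of height $\sim D$. So, if the square lies in $|k|\lesssim N$ with $N\ge2$,
$$\sum_{k\ne0\text{ in the square}}\frac1{\operatorname{ht}k}\lesssim M\log N.\tag{12}$$
Define the *complexity* of a triple by
$$\kappa=\begin{cases}|n_2|+\operatorname{ht}l,&k\cdot l=0,\\ |n_2|+\min(|n_1|,|n_3|)+|k\cdot l|,&k\cdot l\ne0.\end{cases}$$
It is symmetric in $n_1$ and $n_3$.

**Lemma 3.1.** *Let $A\ge0$ be any sequence supported in $|n|\le N$ with $\|A\|_{h^{1/2}}\le1$. For $C\ge1$,*
$$\sum_{\kappa\ge C}\frac{A_{n_1}A_{n_2}A_{n_3}}{\langle k\cdot l\rangle}\lesssim N^\varepsilon C^{-1/40}.$$

*Proof.* By symmetry assume $|n_3|\le|n_1|$. Write $l=d\nu^\perp$.

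*Large directions.* Fix $h=k\cdot l$ and dyadic sizes $\langle n_i\rangle\sim N_i$ and $|\nu|\sim M$. Then $M\lesssim\max(N_1,N_2)$. Given $n_2$ and $n_3$, the point $n_1$ lies on a line of direction $\nu$, so it has $O(1+N_1/M)$ positions.

Given $n_1$, the pair $(n_2,n_3)$ has $O(N^\varepsilon N_3\min(N_2,N_3))$ positions. Indeed, if $N_3\le N_2$, fix $n_3$. Then $n_2$ lies on the circle $|2n_2-n_1-n_3|^2=4h+|n_1-n_3|^2$, which has $O(N^\varepsilon)$ lattice points. If $N_2\le N_3$, fix $n_2$. Then $n_3$ has $O(1+N_3/\operatorname{ht}k)$ positions, and (12) applies.

Cauchy–Schwarz, with $A_{n_1}$ in one factor and $A_{n_2}A_{n_3}$ in the other, now bounds the sum of $A_{n_1}A_{n_2}A_{n_3}$ by
$$N^\varepsilon\Big(\frac{(1+N_1/M)\,N_3\min(N_2,N_3)}{N_1N_2N_3}\Big)^{1/2}\lesssim N^\varepsilon M^{-1/2}.$$
The sums over $h$, with weight $\langle h\rangle^{-1}$, and over the dyadic sizes cost logarithms. This proves the lemma for bounded $C$, and in general it disposes of $|\nu|>C^{1/20}$.

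*Small directions.* Fix $\nu$ with $|\nu|\le C^{1/20}$. Let $B_b$ be the sum of $A$ over $L_{\nu,b}$, and let $B'$ be the analogous sequence for the perpendicular direction. Cauchy–Schwarz on each line gives $\|B\|_2+\|B'\|_2\lesssim N^\varepsilon$.

Resonant triples have $|n_2|\gtrsim C$. Since $n_2$ is determined by the two perpendicular lines through it, they contribute at most
$$\|A1_{|n|\gtrsim C}\|_2\|B\|_2\|B'\|_2\lesssim N^\varepsilon C^{-1/2}.$$

For nonresonant triples, $h=d(b_1-b_2)$, where $b_i=n_i\cdot\nu^\perp$. With $X=\max(\langle n_2\rangle,\langle n_3\rangle)$, we have $X\gtrsim|d|$ and $C\le\kappa\lesssim X|h|$. Hence
$$|h|^{-1}\lesssim C^{-1/8}X^{1/8}|h|^{-7/8}\lesssim C^{-1/8}X^{1/2}|d|^{-5/4}|b_1-b_2|^{-7/8}.$$
We sum first over $n_1$, using $\sum_{b_1\ne b_2}B_{b_1}|b_1-b_2|^{-7/8}\lesssim N^\varepsilon$. Next we sum over $n_2$, using $\sum X^{1/2}A_{n_2}A_{n_2+d\nu^\perp}\lesssim1$, and finally over $d$. The result is $O(N^\varepsilon C^{-1/8})$. There are $O(C^{1/10})$ small directions, and $\frac1{10}-\frac18=-\frac1{40}$. ∎

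### 3.2 Slices of the initial datum

Write $L=n_0+\mathbb Z\nu$ with $|n_0\cdot\nu|\le|\nu|^2/2$. Then $\Pi_Lu_0=e^{in_0\cdot x}g_L(\nu\cdot x)$, and
$$e^{i\tau\Delta}\Pi_Lu_0=e^{in_0\cdot x-i\tau|n_0|^2}\big(e^{i\tau|\nu|^2\partial^2}g_L\big)(\nu\cdot x-2\tau\,n_0\cdot\nu).\tag{13}$$
The derivative $g_L'$ is the image of the measure $|\nu|^{-2}\nu\cdot D(e^{-in_0\cdot x}u_0)$ under $x\mapsto\nu\cdot x$. So $\operatorname{Var}g_L\lesssim1$ uniformly in $L$, and $\Pi_Lu_0$ is continuous off the jump geodesics.

Oskolkov's theorem [17] states that, for $g$ of bounded variation on the circle, $e^{i\tau\partial^2}g$ is bounded, is continuous when $\tau/2\pi$ is irrational, and is jointly continuous when $g$ is continuous. We also need a quantitative version. Fix a smooth even $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. With $\|\cdot\|$ the distance to $\mathbb Z$, put
$$H(\alpha,N)=\min_{q\ge1}\big(q+N^2\|q\alpha\|\big).$$
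Note that $H(|\nu|^2\alpha,N)\ge|\nu|^{-2}H(\alpha,N)$.

**Lemma 3.2.** *For $N\ge1$,*
$$\Big\|\sum_j\big(1-\chi(j/N)\big)\widehat g(j)\,e^{ijs-2\pi i\alpha j^2}\Big\|_\infty\lesssim H(\alpha,N)^{-1/2}\operatorname{Var}g.$$

*Proof.* The numbers $ij\widehat g(j)$ are the Fourier coefficients of the measure $g'$. So it suffices to bound the partial sums of $\sum K_M$ over $M=2N,4N,\dots$, where
$$K_M(s)=\sum_j\big(\chi(j/M)-\chi(2j/M)\big)j^{-1}e^{ijs-2\pi i\alpha j^2}.$$
Assign to $M$ the last convergent $p/q$ of $\alpha$ with $q\le M$. Then $\beta=\alpha-p/q$ satisfies $|\beta|\le1/(qM)$. Weyl's inequality, in the form of [4, Lemma 3.18], gives
$$\Big|\sum_j\psi(j/M)e^{ijs-2\pi i\alpha j^2}\Big|\lesssim M\big(q+M^2q|\beta|\big)^{-1/2}$$
for $\psi$ in a bounded subset of $C_c^\infty$.

Fix a convergent. Its scales with $M^2|\beta|\ge1$ give a geometric series with sum $O((q+N^2q|\beta|)^{-1/2})$. Suppose there are further scales $M_1\le M\le M_2$, so that $N^2|\beta|<1$. On these, replacing $\alpha$ by $p/q$ costs $O(q^{-1/2}M^2|\beta|)$ each, by the same inequality. At $\alpha=p/q$, their sum is a combination of the translates by $2\pi\mathbb Z/q$ of a function that is $O((1+M_1|s|)^{-2})$ on $[-\pi,\pi]$. The coefficients are normalised Gauss sums, of size $O(q^{-1/2})$. Since $M_1\ge q$, the total is $O(q^{-1/2})$.

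Each convergent thus contributes $O((q+N^2\|q\alpha\|)^{-1/2})$. All but the first have $q>N$, their denominators grow geometrically, and $H(\alpha,N)\lesssim N$ by Dirichlet's theorem. ∎

The next lemma expresses the orthogonality of different directions.

**Lemma 3.3.** *Let $Q\ge2$ and $R\ge Q^{60}$. For every $\tau$ and almost every $x$,*
$$\sum_{|\nu|,|b|\le Q}|\nu|\,\big|e^{i\tau\Delta}\Pi_{\nu,b}^Ru_0(x)\big|^2\lesssim\log^2Q.$$

*Proof.* Regard the square root of the left side as a norm. Two distinct lines of the family meet only in $|n|\lesssim Q^2$. For $N\gtrsim R$, each line has $O(N/|\nu|)$ points with $|\xi|\sim N$. Therefore, by (2),
$$\sum_L|\nu|\Big(\sum_{n\in L,\ |\xi|\sim N}|\widehat{u_0}(n)|\Big)^2\lesssim1.\tag{14}$$
So we may change the multipliers by bounded amounts on $O(\log Q)$ such dyadic ranges.

*Reduction to a rational time.* Let $\alpha=\tau/2\pi$ and $N_*=\sup\{N:H(\alpha,N)\le Q^{10}\}$. If $N_*<\infty$, put $N_1=\max(R,2N_*)$, so that $H(|\nu|^2\alpha,N_1)\ge Q^8$. By (13) and Lemma 3.2, the part of each slice with multiplier $1-\chi(j/N_1)$, where $n=n_0+j\nu$, is $O(Q^{-4})$. There are $O(Q^3)$ lines, so these parts have norm $O(1)$. What remains has $|\xi|\lesssim QN_1$, and (14) finishes the proof if $N_*\le Q^{10}R$.

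Otherwise put $N_2=Q^{-10}N_*$, possibly infinite. By (14), it suffices to treat the multiplier $\chi(\xi/N_2)-\chi(\xi/R)$. There is a fraction $p/q$ with $q\le Q^{10}$ and $|\alpha-p/q|\le Q^{10}N_*^{-2}$. Replacing $\alpha$ by $p/q$ changes the multiplier by $O(N^2/N_2^2)$ on $|\xi|\sim N$, and (14) sums these errors. It therefore suffices to treat $\tau=2\pi p/q$, with $\Pi^R_{\nu,b}u_0$ replaced by $\Pi_{\nu,b}F_\nu$, where $F_\nu=(1-\chi(\xi(D)/R))u_0$ and $R\ge Q^{60}$ is arbitrary.

*Rational times.* The sequence $j\mapsto e^{-i\tau|n_0+j\nu|^2}$ is unimodular and $q$-periodic. It is therefore a combination of the characters modulo $q$, with coefficients of $\ell^2$ norm $1$. Cauchy–Schwarz gives
$$|e^{i\tau\Delta}\Pi_{\nu,b}F_\nu(x)|^2\le\sum_{\ell\bmod q}|\Pi_{\nu,b}F_\nu(x_\ell)|^2,\qquad \nu\cdot x_\ell=\nu\cdot x+\frac{2\pi\ell}q.$$
Let $\Gamma_\nu=\{y:q\nu\cdot(y-x)\in2\pi\mathbb Z\}$. It is the union of the $q$ geodesics through the points $x_\ell$, each of length $2\pi|\nu|$. By Bessel's inequality in $b$ and the bound $\|F_\nu\|_\infty\lesssim1$, it remains to prove
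$$\sum_{|\nu|\le Q}\int_{\Gamma_\nu}|F_\nu|\,dy\lesssim1.$$

By mollification we may assume that $u_0$ is smooth, provided we use only $\|u_0\|_\infty$ and $\|\nabla u_0\|_1$. Put $\eta=R^{-1/2}$. The rapid decay of the kernel of $\chi$ gives
$$|F_\nu(y)|\lesssim\int_{-\eta}^\eta\big|\nabla u_0(y+s\nu/|\nu|)\big|\,ds+R^{-1}.$$
The total length of all the $\Gamma_\nu$ is $O(qQ^3)$, so the term $R^{-1}$ is harmless.

Along a geodesic of $\Gamma_\nu$, the phase $q\nu'\cdot(y-x)$ is uniformly distributed for each other direction $\nu'$. Hence the proportion of $\Gamma_\nu$ within $2\eta$ of some other $\Gamma_{\nu'}$ is $O(\eta qQ^3)$. These exceptional parts have total length $O(\eta Q^{26})=O(1)$, and on them we use $|F_\nu|\lesssim1$. The normal segments of length $2\eta$ centred at all the remaining points are pairwise disjoint. They contribute $O(\|\nabla u_0\|_1)$. ∎

For a single direction it follows that, for $B\ge2|\nu|$ and any $R>0$,
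$$\sum_{|b|\le B}\big|e^{i\tau\Delta}\Pi^R_{\nu,b}u_0(x)\big|^2\lesssim\log^2B,\tag{15}$$
and likewise with $\Pi_{\nu,b}$ in place of $\Pi^R_{\nu,b}$. Indeed, Lemma 3.3 with $Q=B$ covers $|\xi|>\max(R,B^{60})$. The rest consists of $O(\log B)$ dyadic ranges of $\langle\xi\rangle$, each of norm $O(1)$ by Cauchy–Schwarz and (2).

### 3.3 Slices of the solution

**Lemma 3.4.** *Let $\gamma=10^{-5}$. If $|\nu|,|b|\le N^\gamma$, then, uniformly in $t$,*
$$\sum_{n\in L_{\nu,b},\ |\xi|>N}\big|a_n(t)-\widehat{z_\nu}(t,n)\big|\lesssim N^{-\gamma}.$$

*Proof.* It suffices to treat $N<|\xi|\le2N$ for large $N$. Define
$$\|f\|_Y=\sum_{N|\nu|<|j|\le2N|\nu|}\Big(\sum_{n\cdot\nu=j}\langle n\cdot\nu^\perp\rangle^{-2\sigma}|\widehat f(n)|^2\Big)^{1/2},$$
and let $Y_0$ be the same seminorm without the weight. Lemma 2.4 applies to $\widetilde V_\nu$ in both.

Write $iw_t=2\mu\widetilde V_\nu w+G$ and $E(t)=\int_0^tG\,dt'$. Then
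$$w-z_\nu=-iE-2i\mu\int_0^t\widetilde V_\nu(w-z_\nu)\,dt',$$
so Gronwall's inequality gives $\|w-z_\nu\|_Y\lesssim\sup_t\|E\|_Y$. The sum in the lemma is at most $\langle b\rangle^\sigma\|w-z_\nu\|_Y$.

Put $\delta=1/100$, and let $W=\{n:N<|\xi|\le2N,\ |n\cdot\nu^\perp|\le N^\delta\}$. Since $E=i(w-u_0)-2\mu\int\widetilde V_\nu w$, Cauchy–Schwarz and (7) give $\|E\|_{Y_0}\lesssim|\nu|^{1/2}N^\varepsilon$. Frequencies outside $W$ therefore contribute $O(N^{-\sigma\delta+\gamma/2+\varepsilon})$ to $\|E\|_Y$.

On $W$ we estimate $\widehat E$ in $\ell^1$. By the symmetry between $n_1$ and $n_3$,
$$\mu\widehat G(n)=\sum_{\text{triples with output }n}\lambda\,e^{2itk\cdot l}a_{n_1}\overline{a_{n_2}}a_{n_3}-\Big(|a_n|^2+2\sum_{d\ne0}|a_{n+d\nu^\perp}|^2\Big)a_n,$$
where $\lambda=1-1_{k\cdot\nu=0}-1_{l\cdot\nu=0}$. The bracket is $O(N^{-1+\varepsilon})$, so the last term contributes $O(N^{-1/2+\varepsilon})$.

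Consider triples with output in $W$ and $\max|n_i|\sim N'$, where $N'\gtrsim N$ is dyadic. By (7), (8) and Lemma 3.1, those with $\kappa\ge N'^\delta$ contribute $O(N^{-\delta/40+\varepsilon})$ in total. For the others, assume $|n_3|\le|n_1|$. Either $n_2$ and $n_3$ are both $O(N'^\delta)$, or $n_2=O(N'^\delta)$ and $|n-n_2|^2=|k|^2+|l|^2$. In both cases $N'\sim N$.

If such a triple is nonresonant, then $n\cdot l=k\cdot l+n_3\cdot l=O(N^{2\delta})$. As $n\in W$, this gives $N|\nu\cdot l|/|\nu|\lesssim N^{2\delta}$, and so $\nu\cdot l=0$. Also $k\cdot\nu=(n-n_3)\cdot\nu\ne0$. Thus $\lambda=0$.

If it is resonant, write $k=j\omega$ and $l=j'\omega^\perp$, with $\omega$ primitive. When $\omega=\pm\nu$ or $\pm\nu^\perp$, again $\lambda=0$. Otherwise $\omega\cdot\nu^\perp$ and $\omega^\perp\cdot\nu^\perp$ are nonzero integers. The condition $n\in W$ then leaves $O(N^\delta)$ values of $j'$ for each $j$, and conversely. By Schur's test, each of the $O(N^{4\delta})$ pairs $(n_2,\omega)$ contributes
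$$O\big(N^\delta\|A1_{|n|\gtrsim N}\|_2\|A\|_2\big)=O(N^{\delta-1/2+\varepsilon}).$$

Altogether $\|E\|_Y\lesssim N^{-\sigma\delta+\gamma/2+\varepsilon}$. Since $\sigma\delta=5\gamma/2$, the lemma follows. ∎

Row $b$ of $S(t)$ has $\ell^2_+$ norm $O(\langle b\rangle^\sigma)$. By (15), the terms $|b'|>B$ in (11) therefore have $\mathcal X$ norm $O(\langle b\rangle^\sigma B^{-\sigma}\log B)$. Taking $N=B^{1/\gamma}$ in Lemma 3.4, we obtain, for large $B$ and $|\nu|,|b|\le B^{1/4}$,
$$\Pi_{\nu,b}w(t)=\sum_{|b'|\le B}S_{bb'}(t)\,e^{i(b-b')\nu^\perp\cdot x/|\nu|^2}\Pi_{\nu,b'}u_0+T_B(t)+O_{\mathcal X}(B^{-\sigma/2}).\tag{16}$$
Here $T_B(t)$ is a trigonometric polynomial of degree $O(B^{1/\gamma})$, with spectrum in $L_{\nu,b}$ and coefficients continuous in $t$.

### 3.4 General times

*Proof of Theorem 2.1.* For dyadic $C\ge1$, let $I_C(t)$ be the part of the first sum in (10) with $C\le\kappa<2C$. We first prove
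$$\sup_t\|I_C(t)\|_{\mathcal X}\lesssim C^{-1/200}.\tag{17}$$

*Families.* The triples in $I_C$ fall into $O(C^6)$ families, on each of which $n_2$ and $k\cdot l$ are constant:

1. Single nonresonant triples with $|n_1|,|n_3|\le2C$.
2. Nonresonant triples with $n_3$ fixed, where $n_1$ runs over the points with $|n_1|>2C$ of a line perpendicular to $l$, and the same with $n_1$ and $n_3$ exchanged.
3. Resonant triples where $n_1$ and $n_3$ run independently over two perpendicular lines through $n_2$, omitting $n_2$.

All these lines have $|\nu|\le2C$ and $|b|\le6C^2$. Fix $\tau$ and $x$. By (9), each family contributes to $e^{i\tau\Delta}I_C(t)(x)$ a unimodular constant times
$$\int_0^te^{2it'k\cdot l}F_1\overline{a_{n_2}}F_3\,dt',\qquad F_i(t')=\sum_{n_i}a_{n_i}(t')\,e^{in_i\cdot x-i\tau|n_i|^2}.$$

Put $Q=(2C)^{2/\sigma}$ and $R=Q^{1/\gamma}$. By Lemma 3.4, a sum $F_i$ over a line $L$ equals its part with $|\xi|\le R$, plus the *tail*
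$$f_L(t')=e^{i\tau\Delta}\Pi_L^Rz_\nu(t')(x),$$
plus an error $O(Q^{-1})$.

*Size of the tails.* For fixed $\nu$, let $c_b^\nu(t)=e^{i\tau b^2/|\nu|^2-ib\nu^\perp\cdot x/|\nu|^2}f_{L_{\nu,b}}(t)$. By (11), $c^\nu(t)=S(t)c^\nu(0)$. Lemma 2.4 and Minkowski's inequality then give
$$\sum_b\langle b\rangle^{-2\sigma}[f_{L_{\nu,b}}]^2\lesssim\|c^\nu(0)\|_-^2.$$
We apply Lemma 3.3 to the entries of $c^\nu(0)$ with $|b|\le Q$, and (15) dyadically to the rest. Summing over the lines of our families, we get
$$\sum_L|\nu|\,[f_L]^2\lesssim C^{4\sigma}\big(1+C^3Q^{-2\sigma}\big)\log^2Q\lesssim C^{5\sigma}.\tag{18}$$
By (7), the part of $F_i$ with $|\xi|\le R$ is $O(R^\varepsilon)$. So every $F_i$ is $O(C)$, and the errors contribute $O(C^7Q^{-1})$ in total.

*Summation.* Spread each tail evenly over the segment $\Sigma_L=L\cap\{R<|\xi|\le2R\}$, by setting
$$\widetilde A=A\,1_{|n|\le2R}+\sum_L\frac{[f_L]}{\#\Sigma_L}\,1_{\Sigma_L}.$$
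The segments are disjoint and $\#\Sigma_L\sim R/|\nu|$. Hence (7) and (18) give $\|\widetilde A\|_{h^{1/2}}\lesssim C^{5\sigma/2}$.

Replacing a running variable by a point of $\Sigma_L$ produces a triple of the same family. By (8) and Lemma 3.1, the remaining terms are therefore bounded by a constant times
$$\sum_{\kappa\ge C}\frac{\widetilde A_{n_1}\widetilde A_{n_2}\widetilde A_{n_3}}{\langle k\cdot l\rangle}\lesssim R^\varepsilon C^{15\sigma/2-1/40}\lesssim C^{-1/200}.$$
This proves (17). Consequently $e^{i\tau\Delta}r(t)$ is bounded, and the series for it converges uniformly in $t$, $\tau$ and $x$.

*Continuity.* By (13) and Oskolkov's theorem, each function $e^{i\tau\Delta}\Pi_Lu_0$ has three properties:

- For $\tau=0$ it is continuous off the jump geodesics.
- For irrational times $\tau$ it is continuous in $x$.
- If there is no jump geodesic, it is continuous in $(\tau,x)$.

By (16), these properties pass to the $F_i$, uniformly in $t'$. They then pass to products, to integrals in $t'$, and to the uniformly convergent sum over $C$. Taking $\tau=0$ and using (4) gives (a). Taking $\tau=t$ gives the bound on $\rho$, part (c), and the first assertion of (b).

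*Hölder continuity.* If $\alpha=\tau/2\pi$ is irrational and not Liouville, then $H(\alpha,N)\gtrsim N^c$ for some $c>0$. Apply Lemma 3.2 to the slices in (16), with $N$ a large power of $B$. For $C\le B^{\sigma/20}$, each $F_i$ is then within $O(B^{-\sigma/2})$ of a trigonometric polynomial in $x$ of degree $B^{O(1)}$. These $C$ produce a total error $O(B^{7\sigma/20-\sigma/2})$, and by (17) the larger $C$ produce $O(B^{-\sigma/4000})$. Thus $e^{i\tau\Delta}r(t)$ is uniformly approximated by trigonometric polynomials at a power rate. Bernstein's inverse theorem makes it Hölder continuous. ∎

## 4. The Talbot effect for particular gratings

### 4.1 Jumps across closed geodesics

*Proof of Theorem 2.2.* Parametrise $\Gamma$ by $x_0+\theta\nu^\perp$. By (16) with $B\to\infty$, every slice $\Pi_{\nu,b}w(t)$ has one-sided limits at $\Gamma$. Since $w(t)$ is bounded, its jump $J(t)$ exists, and the Fourier coefficients of $J(t)$ in $\theta$ satisfy
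$$J_b(t)=\sum_{b'}S_{bb'}(t)\,e^{i(b-b')\nu^\perp\cdot x_0/|\nu|^2}J_{b'}(0).$$
Since $y=|\nu|\theta$, the definition of $\mathbf V_\nu$ shows that this is equation (5).

Now suppose that $J(0)\ne0$ and that $\rho(t)$ is continuous at all rational times. By (4), so is $r(t)$. Hence $J(t)=J(0)$ at rational times and, by continuity in $t$, at all times. Thus $\phi=e^{it\partial_y^2}J(0)$, and (5) gives $V_\nu\phi=0$. But
$$\phi=J_0(0)+\sum_{b>0}\big(J_b(0)e^{ib\theta}+J_{-b}(0)e^{-ib\theta}\big)e^{-itb^2/|\nu|^2}.$$
For almost every $\theta$, this is a nonzero periodic $L^2$ function of $t$ with one-sided spectrum. By the F. and M. Riesz theorem, it is nonzero for almost every $t$. Therefore $V_\nu\equiv0$. ∎

**Example 4.1.** No other choice of phase restores the one-dimensional theorem. Let $u_0$ be the indicator of $[0,2\pi\lambda_1]\times[0,2\pi\lambda_2]$, with $0<\lambda_1<\lambda_2<1$.

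Take $\nu=(1,0)$ and $\Gamma=\{x_1=0\}$. Then $V_\nu(0)=\lambda_1-m$ on the support of $J(0)$. By (3) and the one-dimensional Sobolev embedding, $V_\nu(t)$ and $e^{it\partial_y^2}J(0)$ are continuous in $t$ with values in $L^4(\Gamma)$. So (5) gives
$$\frac{\langle J(t),J(0)\rangle}{\|J(0)\|_2^2}=1-2i\mu(\lambda_1-m)t+o(t).$$
On $\{x_2=0\}$ the same holds with $\lambda_2$ in place of $\lambda_1$.

If $u(t)-\zeta e^{it\Delta}u_0$ were continuous at a rational time, both ratios would equal $e^{2i\mu mt}\zeta$. So at every sufficiently small positive rational time, this difference is discontinuous for every $\zeta\in\mathbb C$.

### 4.2 Fractalisation

**Lemma 4.2.** *If $u_0$ is piecewise smooth, then $\int_0^{2\pi}\|e^{it\Delta}P_Nu_0\|_\infty\,dt\lesssim N^{-1/4+\varepsilon}$.*

*Proof.* Let $\Omega$ be a centred rectangle, of any orientation, with sides $N\ge N'\ge1$. Let $\Psi$ be obtained from a bounded family of Schwartz functions by the linear map taking the unit square to $\Omega$. We claim that
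$$\int_0^{2\pi}\sup_x\Big|\sum_n\Psi(n)e^{in\cdot x-it|n|^2}\Big|^2dt\lesssim NN'\log N.\tag{19}$$

The integrand is at most $\sum_h|\sum_n\Psi(n+h)\overline{\Psi(n)}e^{-2itn\cdot h}|$. By Poisson summation, the inner sum is bounded by a rapidly decreasing function of $|h|_\Omega$, the norm defined by $\Omega$, times a positive periodised bump evaluated at $2th$. The Fourier coefficients of that bump, indexed by $h'$, decrease rapidly in $|h'|_\Omega$. Integration in $t$ retains only those with $h\cdot h'=0$.

So we must count orthogonal pairs of lattice points in dilates of $\Omega$. One member $h$ of an orthogonal pair in $\Omega$ has length $O(N')$. If $h=0$, the other has $O(NN')$ positions, and otherwise it has $O(1+N/\operatorname{ht}h)$. By (12), there are $O(NN'\log N)$ pairs. Dilation costs only a power of the dilation factor, and (19) follows.

For large $N$, write $P_Nu_0=N^{-1}\psi(D/N)\cdot Du_0$ with $\psi\in C_c^\infty$ vector valued. The measure $Du_0$ is a bounded function plus finitely many smooth densities on arcs. The bounded function contributes $O(N^{-1/2+\varepsilon})$, by the $L^4$ estimate and Bernstein's inequality.

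Cut each arc smoothly into $O(N^{1/2})$ pieces of length $N^{-1/2}$. An interior piece is within $O(N^{-1})$ of its tangent line. After a translation, its Fourier transform multiplied by $N^{1/2}\psi(n/N)$ is therefore a function $\Psi$ as above, with $N'=N^{1/2}$ and the long side of $\Omega$ normal to the arc. By (19), such a piece contributes $O(N^{-3/4+\varepsilon})$. The $O(1)$ end pieces have mass $O(N^{-1/2})$, and contribute $O(N^{-1/2+\varepsilon})$ by (19) with $N'=N$. ∎

*Proof of Theorem 2.3.* By Lemma 4.2, Theorem 2.1(b) and (3), for almost every $t$ the function $u(t)$ is Hölder continuous, and $\|P_Mu(t)\|_4\lesssim_tM^{-1/2+\varepsilon}$ for every $\varepsilon>0$. Fix such a $t$, and let $F=\operatorname{Re}(e^{i\theta}u(t))$.

Let $o_N$ be the mean oscillation of $F$ over the squares of a grid of mesh $2\pi/N$. The graph of $F$ meets about $N^2+N^3o_N$ cubes of that size. For a trigonometric polynomial $f$ of degree $O(M)$, the sum over the squares of $\sup|f|^4$ is $O(\max(M,N)^2\|f\|_4^4)$. We apply this to $\nabla P_MF$ for $M\le N$ and to $P_MF$ for $N<M\le N^K$. For $M>N^K$, with $K$ large, we use Hölder continuity. This gives
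$$o_N\lesssim\sum_{M\le N}\frac MN\,M^{-1/2+\varepsilon}+\sum_{N<M\le N^K}\Big(\frac MN\Big)^{1/2}M^{-1/2+\varepsilon}+N^{-1}\lesssim N^{-1/2+K\varepsilon}.$$
The dimension is therefore at most $5/2$.

For the lower bound we argue as in [9, 18]. If the dimension is smaller, then $o_N\lesssim N^{-1/2-\eta}$ for some $\eta>0$, and hence $\|P_NF\|_1\lesssim N^{-1/2-\eta}$. Interpolation with the $L^4$ bound gives $F\in H^s$ for some $s>1/2$. If this happens for two values of $\theta$, then $u(t)\in H^s$ for some $s>1/2$. Persistence of regularity, backwards in time, gives $u_0\in H^s$. This is impossible for a function that jumps across an arc. ∎

### 4.3 Other boundary conditions

Dirichlet and Neumann problems on $(0,\pi)^2$ reduce to the periodic problem by odd or even reflection, which preserves bounded variation. In the Dirichlet case, a side on which the trace of the datum is nonzero lies on a jump geodesic.

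The energy conserving pseudoperiodic conditions $u(t,x+2\pi e_j)=e^{2\pi i\beta_j}u(t,x)$, with $\beta\in\mathbb R^2$, also reduce to the periodic problem, through the function $e^{-i\beta\cdot x-it|\beta|^2}u(t,x+2t\beta)$. The three theorems therefore apply in all these settings.

## 5. Concluding remarks

We have shown that revivals persist for the cubic equation on the square torus for every bounded datum of bounded variation. At every irrational time, the nonlinear solution is continuous exactly when the linear one is. The nonlinearity alters discontinuities, beyond a common phase, only on closed geodesics, where they obey (5).

We do not claim that the linear solution itself is continuous at every irrational time, and our Hölder exponents are far from optimal. Theorem 2.3 concerns only upper box dimension. It would be interesting to know what replaces Theorem 2.1 in three dimensions, where data with jumps are critical for the cubic equation.
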